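\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dsg}{D_{\mathrm{sg}}(R)}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Hilbert schemes of points on log canonical surfaces}
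\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Craw and Yamagishi proved that the Hilbert scheme of $n$ points on a surface with canonical singularities, taken with its reduced structure, is a normal variety with canonical singularities. We extend their theorem to the log canonical setting and find its exact range there. For a normal surface $S$, the scheme $\Hilb^n(S)_\red$ is a normal variety with log canonical singularities for every $n$ if and only if $S$ has log canonical hypersurface singularities, and it is then Gorenstein. For surfaces with semi-log canonical hypersurface singularities, we show that $\Hilb^n(S)_\red$ is Gorenstein and semi-log canonical of pure dimension $2n$, and that it varies flatly with $S$. These results come from a theorem on threefolds: a finite subscheme of log canonical threshold at least one is smoothable, and the reduced Hilbert scheme has rational Gorenstein singularities at the corresponding point.
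\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\geq 1$ and a connected quasi-projective complex surface $S$. If $S$ is smooth, then $\Hilb^n(S)$ is smooth and irreducible of dimension $2n$, by Fogarty~\cite{Fog}. If $S$ has canonical (Du Val) singularities, then $\Hilb^n(S)$ is irreducible by Zheng~\cite{Zheng}. Building on \cite{CGGS}, Craw and Yamagishi~\cite[Theorem~1.1]{CY} showed that in this case the underlying reduced scheme $\Hilb^n(S)_\red$ is a normal variety with canonical singularities. For worse singularities even irreducibility can fail \cite{MP}. Graffeo and Lella~\cite[Theorem~C]{GL} proved that it fails for $n\geq 22$ if $S$ has a hypersurface singularity of multiplicity at least five, and they asked whether irreducibility for all $n$ characterises Du Val singularities.

Our main result passes from canonical to log canonical singularities, and determines for which surfaces this is possible.

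\begin{theorem}\label{thm:main}
For a connected, normal, quasi-projective surface $S$, the following are equivalent:
\begin{enumerate}
\item[(i)] every singular point of $S$ is a log canonical hypersurface singularity;
\item[(ii)] for every $n\geq 1$, the scheme $\Hilb^n(S)_\red$ is a normal Gorenstein variety of dimension $2n$ with log canonical singularities;
\item[(iii)] $S$ is log canonical and $\Hilb^8(S)$ is irreducible.
\end{enumerate}
\end{theorem}

Besides the Du Val points, condition (i) allows the simple elliptic and cusp singularities of degree at most three. These are the isolated singularities $x^p+y^q+z^r+\lambda xyz=0$ with $\lambda\neq 0$ in the cusp case and $1/p+1/q+1/r\leq 1$. They are not rational, and they are not quotient singularities. Since $\Hilb^1(S)=S$, the implication (iii)$\Rightarrow$(i) shows that there is no other surface for which $\Hilb^n(S)_\red$ is a normal log canonical variety for all $n$.

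The method also applies to non-normal surfaces, such as those with normal crossings or pinch points. We abbreviate log canonical to \emph{lc} and semi-log canonical to \emph{slc}.

\begin{theorem}\label{thm:slc}
Let $S$ be a quasi-projective surface with slc hypersurface singularities. For every $n\geq 1$, the scheme $\Hilb^n(S)_\red$ is Gorenstein and slc of pure dimension $2n$.
\end{theorem}

\begin{corollary}\label{cor:flat}
Let $V$ be a smooth quasi-projective threefold, let $B$ be a reduced scheme of finite type, and let $\mathcal S\subset V\times B$ be a relative effective Cartier divisor with slc fibres. Then $\Hilb^n(\mathcal S/B)_\red\to B$ is flat, and its scheme-theoretic fibre over $b$ is $\Hilb^n(S_b)_\red$.
\end{corollary}

This covers all semistable degenerations of surfaces, including those with triple points. The constructions of Nagai~\cite{Nagai} and Gulbrandsen--Halle--Hulek~\cite{GHH} replace the relative Hilbert scheme of a degeneration by other birational models. Corollary~\ref{cor:flat} says that the reduced relative Hilbert scheme is itself a flat family with Gorenstein slc fibres.

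\subsection{Hilbert schemes of threefolds}
The proof in \cite{CY} uses Nakajima quiver varieties, which are tied to Du Val singularities. We work instead in the Hilbert scheme of an ambient threefold. The ideal $I_Z$ of a finite subscheme of a smooth threefold has log canonical threshold $\lct(I_Z)\geq 1$ exactly when $Z$ lies, locally, on an slc surface.

\begin{theorem}\label{thm:threefold}
Let $Z$ be a subscheme of length $n$ in a smooth quasi-projective threefold $V$, with $\lct(I_Z)\geq 1$. Then $Z$ is smoothable, and near $[Z]$ the scheme $\Hilb^n(V)_\red$ is normal of dimension $3n$ with rational Gorenstein singularities.
\end{theorem}

As in \cite[Theorem~1.1]{CY}, these statements concern the reduced structure. We do not prove that $\Hilb^n(S)$ is reduced for all $n$, and we do not decide whether $\Hilb^n(S)_\red$ can be normal for all $n$ when $S$ is not log canonical. On the first question we have the following extension of \cite[Theorem~1.2]{CY}.

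\begin{corollary}\label{cor:reduced}
Let $Z$ be a subscheme of length $n$ in an slc surface $S$ that is a divisor in a smooth threefold $V$. Then $\Hilb^n(S)$ is reduced at $[Z]$ if and only if $\Hilb^n(V)$ is. For $n\leq 7$, Theorems~\ref{thm:main} and \ref{thm:slc} hold for the natural scheme structure.
\end{corollary}

\subsection{Sketch of the proof}
Let $H\subset\Hilb^n(\AAA^3)$ be the \emph{good component}, that is, the closure of the locus of reduced subschemes, with its reduced structure. The proof has three steps.

First, $\Hilb^n(\AAA^3)$ is a critical locus \cite{BBS}. The generic Hessian gives a local rational top form $\theta$ on $H$. Using the Hodge filtration on vanishing cycles, we show in Section~\ref{sec:critical} that every top form which is regular on a resolution of $H$ is a multiple of $\theta$ by a regular function on $H$ itself. Hence $H$ is normal wherever $\theta$ has no poles on a resolution.

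Secondly, let $Z$ lie on an slc surface $S$. The subschemes near $Z$ lie on the members of an $n$-parameter deformation of $S$, and $\theta$ turns out to generate the canonical bundle of the $n$-fold fibre product of this deformation. Inversion of adjunction shows that this fibre product has canonical singularities. In Section~\ref{sec:good} we deduce that $H$ has canonical singularities at $[Z]$ and that $H\cap\Hilb^n(S)$ is an slc complete intersection in $H$.

Finally, for a simple elliptic or cusp hypersurface singularity, Section~\ref{sec:elliptic} shows that $\Hilb^n(S)$ is irreducible and smooth in codimension one. We represent ideals by vector bundles on the minimal resolution and descend along a quadratic form, which is positive definite because the degree is at most three.

Several ideas here come from earlier work. The description of $\Hilb^n(S)$ by $n$ local equations in $\Hilb^n(\AAA^3)$ is used in \cite[Proposition~5.4]{CY}, and it goes back to \cite{AIK} for curves. The determinants $\Delta_b$ below are those of Haiman~\cite{Hai}. Smoothing ideals through maximal Cohen--Macaulay modules is Zheng's strategy \cite{Zheng}; see also Herzog--K\"uhl~\cite{HK}. Describing such modules by bundles on the exceptional curve is due to Kahn~\cite{Kahn} and Drozd--Greuel--Kashuba~\cite{DGK}. At Du Val points we quote irreducibility from \cite{Zheng} and normality from \cite{CY}.

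\medskip
\noindent\textbf{Notation.} We work over $\CC$. By the Lefschetz principle, the results above hold over any algebraically closed field of characteristic zero. Gorenstein schemes are understood to be Cohen--Macaulay. A hypersurface singularity of a surface is a point of embedding dimension at most three. We use without further comment that $\Hilb^n$ is, \'etale locally at $[Z]$, the product of the Hilbert schemes at the connected components of $Z$ (compare \cite[Section~6]{CY}).

\section{Components of critical loci}\label{sec:critical}

This section bounds the failure of normality for a generically reduced component of a critical locus, and applies the bound to $H$.

\subsection{Top forms on a component}
Let $U$ be a smooth variety with a nowhere vanishing top form $\vol$, and let $W$ be a regular function that vanishes at every point of its critical scheme $\Crit(W)$. Let $X$ be an irreducible component of $\Crit(W)$, with its reduced structure, of even codimension $2a>0$. Suppose that $\Crit(W)$ is smooth along a dense open subset $X^\circ\subset X$.

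Near any point of $X^\circ$, the Morse--Bott lemma gives holomorphic coordinates $(u,y)$ in which $W=u_1^2+\dots+u_{2a}^2$. Write $\vol=h\,du\wedge dy$. The top form $h\,dy$ on $X^\circ$ is independent of the coordinates up to sign. Its square is algebraic, being a constant multiple of $\vol^{\otimes2}$ divided by the Hessian determinant on the normal bundle. We call an algebraic top form $\theta$ on $X^\circ$ a \emph{Morse form} if locally $\theta=\pm h\,dy$.

\begin{proposition}\label{prop:conductor}
Let $\theta$ be a Morse form and let $\rho\colon\widetilde X\to X$ be a resolution. Then $\rho_*\omega_{\widetilde X}\subseteq\OO_X\cdot\theta$ inside the sheaf of rational top forms on $X$.
\end{proposition}

\begin{proof}
Let $\mathcal B=\bigoplus_{j\geq0}\OO_U\,\partial_t^j\delta$ be the direct image of the $\mathcal D$-module $\OO_U$ under the graph embedding of $W$, and set $F_p\mathcal B=\bigoplus_{j\leq p}\OO_U\,\partial_t^j\delta$. Let $\mathsf V^\bullet$ be the decreasing Kashiwara--Malgrange filtration, indexed so that $\partial_tt-\alpha$ is nilpotent on $\mathrm{gr}^\alpha_{\mathsf V}$. Put $\Phi=\mathrm{gr}^0_{\mathsf V}\mathcal B$, and let $F_p\Phi$ be the image of $F_p\mathcal B\cap\mathsf V^0$. Up to a shift of the filtration, $(\Phi,F)$ underlies the mixed Hodge module of unipotent vanishing cycles of $W$ \cite{Sai90}. It is supported on $\Crit(W)$.

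We first compute $\Phi$ near $X^\circ$. For $0<\alpha\leq1$, one has $\partial_t^j\delta\in\mathsf V^\alpha$ if and only if the minimal exponent of $W$ is at least $j+\alpha$ (see \cite{MuP}). The minimal exponent of $u_1^2+\dots+u_{2a}^2$ is $a$. Therefore $F_{a-1}\mathcal B\subseteq\mathsf V^1$, and $\partial_t^a\delta$ lies in $\mathsf V^0$ and has nonzero class $\epsilon\in\Phi$. Moreover
\[
2u_i\,\partial_t^a\delta=-\partial_{u_i}\big(\partial_t^{a-1}\delta\big)\in\mathsf V^1,
\]
so $\epsilon$ is killed by each $u_i$. It is also killed by each $\partial_{y_k}$. Thus near $X^\circ$ we have $F_{a-1}\Phi=0$ and
\begin{equation}\label{eq:top}
\Big[\sum_{j\leq a}g_j\,\partial_t^j\delta\Big]=g_a|_{X^\circ}\cdot\epsilon .
\end{equation}
The transversal Milnor number is one, so $\epsilon$ generates $\Phi$ there. Hence the right $\mathcal D$-module $\Phi\otimes\omega_U$ is locally isomorphic to the direct image of $\omega_{X^\circ}$, by a map sending $\epsilon\otimes du\wedge dy$ to $\pm dy$. Choose the signs so that $\epsilon\otimes\vol\mapsto\theta$. The local isomorphisms then agree on a generator, so they glue along $X^\circ$.

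It follows that the mixed Hodge module $\Phi$ has exactly one composition factor $\Phi'/\Phi''$ with support $X$. This factor agrees with $\Phi$ near $X^\circ$, where it has rank one and trivial monodromy. It is therefore a Tate twist of the intersection complex of $X$. By Saito~\cite{Sai91}, the lowest nonzero piece of the Hodge filtration on the right $\mathcal D$-module of this intersection complex is $\rho_*\omega_{\widetilde X}$. This sheaf is torsion-free, so its index can be read off along $X^\circ$. We obtain
\[
F_a(\Phi'/\Phi'')\otimes\omega_U\cong\rho_*\omega_{\widetilde X},
\]
and after rescaling by a constant this isomorphism sends $\epsilon\otimes\vol$ to $\theta$ over $X^\circ$.

Morphisms of mixed Hodge modules are strict for $F$. A local section $\eta$ of $\rho_*\omega_{\widetilde X}$ therefore lifts to $\Phi'\cap F_a\Phi$, and then to an element $\sum_{j\leq a}g_j\,\partial_t^j\delta$ of $F_a\mathcal B\cap\mathsf V^0$ with $g_j\in\OO_U$. By \eqref{eq:top}, we have $\eta=g_a\theta$ on $X^\circ$.
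\end{proof}

\subsection{The good component of $\Hilb^n(\AAA^3)$}
For polynomials $b=(b_1,\dots,b_n)$ on $\AAA^3$, let $U_b\subseteq\Hilb^n(\AAA^3)$ be the open set of those $Z$ for which $b$ is a basis of $\OO_Z$. On $(\AAA^3)^n$, with points written $(p_1,\dots,p_n)$, define
\[
\Omega=\bigwedge_{i=1}^n dx_i\wedge dy_i\wedge dz_i,\qquad \Delta_b=\det\big(b_j(p_i)\big),\qquad \theta_b=\Omega/\Delta_b.
\]
Both $\Omega$ and $\Delta_b$ are alternating under the symmetric group $\mathfrak S_n$. Hence $\theta_b$ is a rational top form on $H$.

\begin{corollary}\label{cor:conductor}
If $\rho\colon\widetilde H\to H$ is a resolution, then $\rho_*\omega_{\widetilde H}\subseteq\OO_H\cdot\theta_b$ over $H\cap U_b$.
\end{corollary}

\begin{proof}
We may assume $n\geq2$. Let $U$ be the variety of tuples $(A_1,A_2,A_3,v)$, where the $A_k$ are $n\times n$ matrices and $v\in\CC^n$ is a cyclic vector for the algebra that they generate. Give $U$ the standard volume form, and set $W=\tr(A_1[A_2,A_3])$. Then $\Crit(W)$ is the scheme of commuting tuples, which is a principal $\GL_n$-bundle over $\Hilb^n(\AAA^3)$. Let $X$ be the preimage of $H$, and let $X^\circ$ be the preimage of the locus of reduced subschemes. The codimension of $X$ is $2n^2-2n$, and $\Crit(W)$ is smooth along $X^\circ$.

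Let $C\subset(\AAA^3)^n$ be the set of tuples of distinct points. For $p\in C$, consider the three diagonal matrices whose entries are the coordinates of the $p_i$, together with the vector $(1,\dots,1)$. Acting on this tuple by $g\in\GL_n$ identifies $X^\circ$ with $(\GL_n\times C)/\mathfrak S_n$. Let $\mu$ be a nonzero bi-invariant top form on $\GL_n$. The form
\[
\theta'=\det(g)\,\mu(g)\wedge\Omega
\]
is $\mathfrak S_n$-invariant, so it descends to a nowhere vanishing form on $X^\circ$.

The group $\GL_n$ preserves $W$, and it multiplies both $\vol$ and $\theta'$ by the determinant. The ratio $(h\,dy)^2/\theta'^2$ is thus an invariant unit on $X^\circ$, that is, a unit on $C/\mathfrak S_n$. It is constant, because the complement of $C$ in $(\AAA^3)^n$ has codimension three. So a constant multiple of $\theta'$ is a Morse form.

Over $U_b$, the principal bundle is trivialised by the matrix $B$ with columns $b_j(A)v$. On $X^\circ$ we have $B=g\cdot(b_j(p_i))$, and hence $\theta'=\det(B)\,\mu(B)\wedge\theta_b$. Given a local section $\eta$ of $\rho_*\omega_{\widetilde H}$, apply Proposition~\ref{prop:conductor} to $\mu(B)\wedge\eta$. It shows that $\eta/\theta_b$ is regular on $\GL_n\times(H\cap U_b)$ wherever $\eta$ is defined, and hence that it is regular on $H\cap U_b$ there.
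\end{proof}

\section{The good component along a semi-log canonical surface}\label{sec:good}

We now show that $\theta_b$ has no poles near a subscheme of an slc surface. We use adjunction and inversion of adjunction in the following form; see \cite{Kaw} and \cite[Theorem~4.54]{Kol}.

\begin{theorem}\label{thm:adjunction}
Let $X$ be a Gorenstein scheme of finite type, let $t=(t_1,\dots,t_r)\colon X\to\AAA^r$ be a morphism, and let $x\in t^{-1}(0)$. The pair $(X,\dv(t_1\cdots t_r))$ is slc at $x$ if and only if $t$ is flat at $x$ and the fibre $t^{-1}(0)$ is slc at $x$.
\end{theorem}

In particular, a divisor $S$ in a smooth threefold $V$ is slc if and only if $(V,S)$ is lc. We also use that, for a normal variety with invertible canonical sheaf, canonical singularities are the same as rational singularities, and that these are Cohen--Macaulay \cite[Section~5.1]{KM}.

\subsection{A fibre product}
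Let $V\subseteq\AAA^3$ be an affine open set, let $S=\dv(f)\subset V$ be slc, and let $Z\subset S$ have length $n$. After removing finitely many fibres of $f$ from $V$, we may assume that all critical points of $f$ lie on $S$. Choose polynomials $b_1=1,b_2,\dots,b_n$ forming a basis of $\OO_Z$, and define
\begin{equation}\label{eq:P}
P=\Big\{(p_1,\dots,p_n,c)\in V^n\times\AAA^n\;\Big|\;f(p_i)=\sum_{j}c_jb_j(p_i)\text{ for }1\leq i\leq n\Big\}.
\end{equation}
This is the $n$-fold fibre product of the family of surfaces $f=\sum c_jb_j$. Its fibre over $c=0$ is $S^n$.

\begin{lemma}\label{lem:P}
Near $S^n\times\{0\}$, the scheme $P$ is normal and Gorenstein of dimension $3n$ with canonical singularities, and the pair $(P,\dv(c_1\cdots c_n))$ is lc.
\end{lemma}

\begin{proof}
We work near $S^n\times\{0\}$. As $S^n$ has pure dimension $2n$, the scheme $P$ is a complete intersection and is flat over $\AAA^n$. The pair $(V^n,\dv(f(p_1)\cdots f(p_n)))$ is a product of lc pairs, so it is lc. Theorem~\ref{thm:adjunction} shows first that $S^n$ is slc, and then that $(P,\dv(c_1\cdots c_n))$ is slc.

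Let $P_1\subseteq P$ be defined by $c_2=\dots=c_n=0$. Its equations are $f(p_1)=\dots=f(p_n)=c_1$, so it is smooth where $c_1\neq0$. The pair $(P_1,\dv(c_1))$ is slc by Theorem~\ref{thm:adjunction}. In particular $P_1$ is smooth at the generic points of $\dv(c_1)$, so it is normal. A divisor over $P_1$ with centre in the singular locus has discrepancy at least $-1+\ord(c_1)\geq0$. Thus $P_1$ has canonical, and hence rational, singularities.

By Elkik~\cite{Elk}, the total space of a flat family over a smooth base has rational singularities along any fibre that does. So $P$ has rational singularities. Being Gorenstein, it has canonical singularities.
\end{proof}

\subsection{Comparison with the good component}
On $U_b\cap\Hilb^n(V)$, expanding $f=\sum c_jb_j$ in the universal quotient algebra defines regular functions $c_1,\dots,c_n$. Their common zero scheme is $U_b\cap\Hilb^n(S)$.

\begin{theorem}\label{thm:good}
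Suppose that $[Z]\in H$. Near $[Z]$, the following hold:
\begin{enumerate}
\item[(i)] $H$ is normal and Gorenstein with canonical singularities;
\item[(ii)] $c_1,\dots,c_n$ is a regular sequence on $H$, and the scheme-theoretic intersection $H\cap\Hilb^n(S)$ is Gorenstein and slc of pure dimension $2n$. In particular, it is reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace $H$ by its open subset $H\cap U_b\cap\Hilb^n(V)$, and write $\theta=\theta_b$. For a divisorial valuation $v$, set $A(v)=1+\ord_v(\theta)$. We claim that
\begin{equation}\label{eq:discrepancy}
A(v)\geq1\qquad\text{and}\qquad A(v)\geq v(c_1\cdots c_n)
\end{equation}
whenever $v$ is a divisorial valuation of $\CC(H)$ whose centre on $H$ contains $[Z]$.

Let $H^\sharp$ be the normalisation of $H$ in the finite extension $\CC(V^n)$ of $\CC(H)$. For $g\in\OO(V)$, the function $g(p_i)$ is a root of the characteristic polynomial of $g$ on the universal quotient, so it is regular on $H^\sharp$. We obtain a morphism $(p_1,\dots,p_n,c)\colon H^\sharp\to P$. It sends the points above $[Z]$ into $S^n\times\{0\}$. Where $\Delta_b\neq0$, the equations \eqref{eq:P} determine $c$ from the $p_i$. The morphism is therefore birational onto a component of $P$, and by Lemma~\ref{lem:P} this component coincides with $P$ near the images of the points above $[Z]$.

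The Jacobian determinant of the equations \eqref{eq:P} with respect to $c$ is $\pm\Delta_b$. Hence the Poincar\'e residue that generates $\omega_P$ is $\pm\Omega/\Delta_b=\pm\theta$.

Extend $v$ to a divisorial valuation $w$ of $\CC(V^n)$, with ramification index $k$. The centre of $w$ on $H^\sharp$ maps onto the centre of $v$, so it contains a point above $[Z]$. Lemma~\ref{lem:P} now gives $A(w)\geq1$ and $A(w)\geq w(c_1\cdots c_n)$. We have $A(w)=kA(v)$ and $w(c_j)=kv(c_j)$. Since $A(v)$ is an integer, \eqref{eq:discrepancy} follows.

Let $\rho\colon\widetilde H\to H$ be a resolution. By the first inequality, we may shrink $H$ around $[Z]$ so that $\theta$ is regular on $\widetilde H$. With Corollary~\ref{cor:conductor}, this gives
\[
\rho_*\OO_{\widetilde H}\cdot\theta\subseteq\rho_*\omega_{\widetilde H}\subseteq\OO_H\cdot\theta .
\]
Thus $\rho_*\OO_{\widetilde H}=\OO_H$, so $H$ is normal, and $\rho_*\omega_{\widetilde H}=\OO_H\cdot\theta$. The reflexive hull $\omega_H$ of this sheaf is generated by $\theta$. So $H$ has canonical singularities and is Gorenstein, which proves (i).

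The second inequality in \eqref{eq:discrepancy} now says that $(H,\dv(c_1\cdots c_n))$ is lc at $[Z]$. Part (ii) follows from Theorem~\ref{thm:adjunction}.
\end{proof}

\section{Simple elliptic and cusp singularities}\label{sec:elliptic}

Throughout this section, $S$ is an irreducible affine surface whose only singular point $o$ is a simple elliptic or cusp hypersurface singularity. Our goal is the following result.

\begin{theorem}\label{thm:elliptic}
The scheme $\Hilb^n(S)$ is irreducible of dimension $2n$, and it is smooth outside a closed subset of codimension at least two.
\end{theorem}

\subsection{Families of modules}
Let $(R,\mm)$ be the henselisation of $\OO_{S,o}$, and let $\Dsg$ be the quotient of the bounded derived category of finitely generated $R$-modules by the perfect complexes. We recall three facts \cite{Buch,Eis}. Every finitely generated module is the quotient of a maximal Cohen--Macaulay (MCM) module by a submodule of finite projective dimension, which is free if the module is torsion-free. Two MCM modules are isomorphic in $\Dsg$ if and only if they become isomorphic after adding free summands. Since $R$ is a hypersurface, $M[2]\cong M$ in $\Dsg$.

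Put $M^\vee=\mathbf R\!\Hom(M,R)$, and write $M\sim M'$ if $M'$ is isomorphic in $\Dsg$ to a shift of $M$ or of $M^\vee$. Define subsets of $\Hilb^n(S)$ by
\[
N=\{Z\mid I_ZR\text{ has infinite projective dimension}\},\qquad \Sigma=\{Z\mid I_ZR\sim\mm\}.
\]
The set $N$ is closed and contains $\Sigma$. We call a module $M$ \emph{good} if it is nonzero in $\Dsg$ and, for every $n$, each $Z$ with $I_ZR\sim M$ lies in the closure of $\Sigma$. This property depends only on the class of $M$ under $\sim$, and $\mm$ is good.

A \emph{family} over an affine variety $T$ will mean a finitely generated $R\otimes\OO(T)$-module $\mathcal M$ that is flat over $T$ and has trivial determinant on $(\Spec R\smallsetminus o)\times T$. We write $\mathcal M_t$ for its fibre at a closed point $t$.

\begin{lemma}\label{lem:transfer}
Let $\mathcal M$ be a family over $T$, and suppose that $Z\in\Hilb^n(S)$ satisfies $I_ZR\sim\mathcal M_{t_0}$. After replacing $T$ by an \'etale neighbourhood of $t_0$, there is a morphism $T\to\Hilb^n(S)$, $t\mapsto Z_t$, such that $Z_{t_0}=Z$ and $I_{Z_t}R\sim\mathcal M_t$ for all $t$.

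In particular, if $T$ is a curve and $\mathcal M_t$ is good for all $t\neq t_0$, then $\mathcal M_{t_0}$ is good.
\end{lemma}

\begin{proof}
Put $I=I_ZR$. The second and third syzygies of $\mathcal M$ are families of MCM modules, and so are their duals; these constructions commute with passing to fibres. Replacing $\mathcal M$ by one of these four families, we may assume that its fibres are MCM and that $\mathcal M_{t_0}\cong I$ in $\Dsg$. After adding a free summand to $\mathcal M$, there is an exact sequence
\[
0\longrightarrow R^a\longrightarrow\mathcal M_{t_0}\longrightarrow I\longrightarrow0 .
\]
Lift the images of the basis of $R^a$ to elements $\sigma_1,\dots,\sigma_a$ of $\mathcal M$. Off $\{o\}\times T$, the module $\mathcal M$ is locally free of rank $a+1$ with trivial determinant. So $x\mapsto\sigma_1\wedge\dots\wedge\sigma_a\wedge x$ defines a map to the structure sheaf there. It extends across $\{o\}\times T$ because $R$ has depth two. We obtain a complex of $T$-flat modules
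\[
0\longrightarrow\OO^a\longrightarrow\mathcal M\longrightarrow\OO,
\]
which is defined on $S'\times T$ for some \'etale neighbourhood $S'$ of $o$.

At $t_0$, the induced map $I\to R$ is an isomorphism off $o$, so it is the inclusion times a unit. By the local criterion for flatness, near $(o,t_0)$ the complex is a resolution of the structure sheaf of a $T$-flat quasi-finite subscheme, and it stays exact on the fibres. After an \'etale base change and shrinking $T$, the connected component of this subscheme through $(o,t_0)$ is finite over $T$ and embeds in $S\times T$. Add to it the components of $Z$ away from $o$, kept constant. The resulting family has $I_{Z_t}R\cong\mathcal M_t/R^a$, as required.

For the last statement, note also that the fibres of a family that vanish in $\Dsg$ form an open set, since they are those with free second syzygy.
\end{proof}

\subsection{Vector bundles on the minimal resolution}
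Let $\pi\colon Y\to\Spec R$ be the minimal resolution, and let $E=\sum C_i$ be the reduced exceptional curve. It is a smooth elliptic curve, a nodal rational curve, or a cycle of smooth rational curves. We have
\[
\omega_Y\cong\OO_Y(-E),\qquad\omega_E\cong\OO_E,\qquad\pi_*\OO_Y(-E)=\mm,\qquad H^1(\OO_Y(-E))=0 .
\]
The embedding dimension of $R$ is $\max(3,d)$, where $d=-E^2$ is the degree \cite{Lau}. Hence $1\leq d\leq3$. Put $L=\OO_E(-E)$ and $l_i=-E\cdot C_i\geq0$. If $E$ is reducible, then $C_i^2=-2-l_i$. All coherent sheaves on $Y$ have $H^2=0$.

Let $\Pic^0$ be the one-dimensional group of line bundles on $E$ of degree zero on every component. It acts simply transitively on the smooth points of $E$ lying on any one $C_i$, via $p\mapsto\OO_E(p)$. A line bundle on $E$ with nonnegative degree on each component and positive total degree is therefore $\OO_E(\Gamma)$ for an effective divisor $\Gamma$ in the smooth locus. It has $H^1=0$, and it is globally generated if its total degree is at least two. A nontrivial element of $\Pic^0$ has $H^0=H^1=0$.

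Applying this to $L$, we see that $H^1(G)=0$ implies $H^1(G\otimes L^j)=0$ for $j\geq0$, for any sheaf $G$ on $E$. The theorem on formal functions then gives the following, for a vector bundle $F$ on $Y$:
\begin{equation}\label{eq:vanishing}
\text{if $F|_E$ is an iterated extension of copies of $\OO_E$ and bundles with $H^1=0$, then $H^1(F(-E))=0$.}
\end{equation}
In this situation $H^1(F)=H^1(F|_E)$, and every section of $F|_E$ lifts to $F$.

We call a vector bundle $F$ on $Y$ \emph{admissible} if it has rank $m\geq1$, if $H^1(F)=0$, and if $\det F\cong\OO_Y(D)$ for a divisor $D$ supported on $E$. The condition $H^1(F)=0$ is equivalent to $H^1(F|_E)=0$. The \emph{type} of $F$ is the pair $(m,D)$. To a type we attach the integers
\[
d_i=D\cdot C_i,\qquad e=D\cdot E=h^0(F|_E),\qquad q=-D^2-me+m^2 .
\]
The intersection form is negative definite, so $e^2\leq d(-D^2)\leq3(-D^2)$. Therefore
\begin{equation}\label{eq:positive}
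q\geq\big(m-\tfrac e2\big)^2-\tfrac14D^2,
\end{equation}
and only finitely many types have $q$ below a given bound.

\begin{lemma}\label{lem:represent}\leavevmode
\begin{enumerate}
\item[(i)] Let $F$ be a vector bundle on $Y$ with determinant $\OO_Y(D)$, where $D$ is supported on $E$. Suppose that $F|_E\cong\OO_E^h\oplus G_1$ with $H^1(G_1)=0$. If $G_1=0$, then $F$ is trivial. Otherwise $\pi_*F\sim\pi_*F_1$ for an admissible bundle $F_1$ of type $(\operatorname{rank}G_1,D)$.
\item[(ii)] If $Z\in N$, then $I_ZR\sim\pi_*F$ for some admissible bundle $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:vanishing}, the inclusion of $\OO_E^h$ lifts to a subbundle $\OO_Y^h\subseteq F$, and $H^1(\OO_Y^h)\to H^1(F)$ is an isomorphism. The quotient $F_1$ has $H^1(F_1)=0$, and $0\to R^h\to\pi_*F\to\pi_*F_1\to0$ is exact.

(ii) Choose an exact sequence $0\to R^a\to M\to I_ZR\to0$ with $M$ MCM. Then $M$ is not free, and it has trivial determinant off $o$. The bundle $F=(\pi^*M)^{**}$ satisfies $\pi_*F=M$, and it is generated by global sections away from finitely many points. A nonzero map $F|_E\to\OO_E$ is therefore nonzero on some global section, so it splits. Repeating this, we get $F|_E\cong\OO_E^h\oplus G_1$ with $\Hom(G_1,\OO_E)=0$. By Serre duality $H^1(G_1)=0$, and (i) applies.
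\end{proof}

A type is \emph{bad} if $\pi_*F$ fails to be good for some admissible $F$ of that type. We will show that there are no bad types.

Families of modules will arise in the following way. Let $\mathcal F$ be a sheaf on $Y\times T$, flat over a smooth affine curve $T$, with trivial determinant off $E\times T$ and with $h^1(\mathcal F_t)$ constant. Then $R^1\pi_*\mathcal F$ is a finite $\OO(T)$-module that commutes with base change, so it is flat. Hence $\pi_*\mathcal F$ is a family with fibres $\pi_*\mathcal F_t$. By Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:specialise}
\text{if $\pi_*\mathcal F_t$ is good for all $t\neq t_0$, then $\pi_*\mathcal F_{t_0}$ is good.}
\end{equation}

\begin{lemma}\label{lem:general}
Let $(m,D)$ be a bad type. Consider a property of vector bundles on $E$ that is open in families, and that holds for some bundle $G_0$ of rank $m$ and determinant $\OO_E(D)$. Then there is an admissible $F$ of type $(m,D)$ such that $F|_E$ has this property and $\pi_*F$ is not good.
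\end{lemma}

\begin{proof}
Let $F$ be admissible of type $(m,D)$ with $\pi_*F$ not good. Choose a line bundle $A$ on $Y$ so ample that $F\otimes A$ and $G_0\otimes A$ are globally generated. In either bundle, $m-1$ general sections are independent at every point of the curve $E$. Every closed point of $Y$ lies on $E$, so $F$ is an extension of $A^{m-1}(D)$ by $(A^{-1})^{\oplus(m-1)}$. Likewise $G_0$ is an extension of the restrictions of these sheaves to $E$.

The restriction map between the two $\Ext^1$ groups is surjective, because $H^2$ vanishes on $Y$. Lift the class of $G_0$, and join it to the class of $F$ by a line. All but finitely many points of this line give admissible bundles whose restriction has the required property. By \eqref{eq:specialise}, their direct images are not all good.
\end{proof}

Besides vanishing of cohomology and global generation, we use the following source of open properties. Suppose that $0\to G'\to G\to G''\to0$ is an exact sequence of bundles on $E$ with $\Ext^1(G',G'')=0$. For any family of bundles containing $G$, the relative Quot scheme is smooth over the base at this quotient. So the sequence deforms along with $G$.

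\subsection{Modifying bad types}

\begin{proposition}\label{prop:moves}
Let $(m,D)$ be a bad type. Under each hypothesis in the table, the new type is also bad. The last column gives the change in $q$.
\[
\begin{array}{llll}
&\text{hypothesis}&\text{new type}&\text{change in }q\\[3pt]
\mathrm{(a)}&E\text{ reducible},\ d_i<0&(m,D-C_i)&2(d_i+1)-(m-1)l_i\\[2pt]
\mathrm{(b)}&d_i>ml_i&(m,D+C_i)&-2d_i-C_i^2+ml_i\\[2pt]
\mathrm{(c)}&m\geq2,\ D=0&(m,-E)&-(m-1)d\\[2pt]
\mathrm{(d)}&m\geq2,\ \text{all }d_i\leq ml_i&(m,-D-mE)&0\\[2pt]
\mathrm{(e)}&\text{all }d_i\geq0,\ e>m&(e-m,D)&0\\[2pt]
\mathrm{(f)}&m\geq2,\ \text{all }d_i\geq0,\ 0<e\leq m&(m-1,D)&e-2m+1
\end{array}
\]
In \textup{(a)} and \textup{(b)} the change is at most $-(m-1)l_i$. In \textup{(c)} and \textup{(f)} it is negative.
\end{proposition}

\begin{proof}
The numerical statements follow by substitution. For the bound in (b), use $d_i\geq ml_i+1$ together with $-C_i^2\leq2+l_i$, which holds whether or not $E$ is reducible.

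Let $F$ be admissible of type $(m,D)$ with $\pi_*F$ not good, and put $G=F|_E$. By Lemma~\ref{lem:general}, we may impose on $G$ any open property for which we exhibit one example with rank $m$ and determinant $\OO_E(D)$.

\smallskip
(a) The bundle $F|_{C_i}$ on $C_i\cong\mathbb P^1$ has $H^1=0$ and negative degree, so it has a summand $\OO(-1)$. The kernel $F'$ of $F\to\OO_{C_i}(-1)$ is locally free with determinant $\OO_Y(D-C_i)$, and $\mathbf R\pi_*F'=\mathbf R\pi_*F$.

\smallskip
(b) Write $C=C_i$. We claim that $F(C)|_C$ may be assumed to have a line subbundle $A$ with $H^1(C,A)=0$. If $E$ is reducible, take a summand of largest degree; this degree is at least $l_i+1+C^2=-1$. If $E$ is irreducible, then $F(C)|_C=G\otimes L^{-1}$ has positive degree, which settles the case $m=1$. For $m\geq2$, consider the example $G\otimes L^{-1}=\lambda\oplus Q$. Here $\lambda\in\Pic^0$ is nontrivial, and $Q$ is the sum of a line bundle of positive degree and $m-2$ elements of $\Pic^0\smallsetminus\{\lambda\}$. Since $H^1(\lambda)=0$ and $\Ext^1(\lambda,Q)=0$, the claim follows by openness.

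Let $F^+\subseteq F(C)$ be the preimage of $A$. It is locally free with $F^+/F=A$, so it is admissible of type $(m,D+C)$. Choose a set $\Gamma$ of $h^0(A)$ general points of $C$. Then $A(-\Gamma)$ has no cohomology, so the kernel $F'$ of $F^+\to A|_\Gamma$ satisfies $\mathbf R\pi_*F'=\mathbf R\pi_*F$.

In a model of $Y$ of finite type, move the points of $\Gamma$ off $E$ along curves, together with their one-dimensional quotients of $F^+$. The kernels give a flat sheaf on $Y\times T$ with one fibre equal to $F'$ and all other fibres equal to $F^+$. Every fibre has $H^1=0$. By \eqref{eq:specialise}, the module $\pi_*F^+$ is not good.

\smallskip
(c) Take as an example a sum of $m$ distinct nontrivial elements of $\Pic^0$ with trivial product. There are no extensions between different summands. So we may assume that $G$ has a nontrivial quotient $\lambda\in\Pic^0$. The kernel $F'$ of $F\to\lambda$ is locally free with determinant $\OO_Y(-E)$, and $\mathbf R\pi_*F'=\mathbf R\pi_*F$.

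\smallskip
(d) The determinant of $G^*\otimes L$ has nonnegative degree on each component. As $m\geq2$, it is a product of $m$ nontrivial line bundles with the same property, and their direct sum has $H^1=0$. So we may assume that $H^1(G^*\otimes L)=0$. Then $F^*(-E)$ is admissible of type $(m,-D-mE)$. Grothendieck duality gives
\begin{equation}\label{eq:duality}
\mathbf R\pi_*\big(F^*(-E)\big)\cong(\pi_*F)^\vee,
\end{equation}
so the direct image of $F^*(-E)$ is not good.

\smallskip
(e) The line bundle $\OO_E(D)$ is globally generated and has $e\geq m+1$ independent sections. Choose $m+1$ independent sections that generate it. The cokernel $G_0$ of the resulting map $\OO_E(-D)\to\OO_E^{m+1}$ is globally generated, and $H^1(G_0)=H^0(G_0^*)^*=0$. So we may assume that $G$ is globally generated.

Lift a basis of $H^0(G)$ to a surjection $\OO_Y^e\to F$, and dualise:
\[
0\longrightarrow F^*\longrightarrow\OO_Y^e\longrightarrow F^\sharp\longrightarrow0 .
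\]
The kernel of $\OO_E^e\to G$ has no sections, so $H^1(F^\sharp|_E)=0$ by Serre duality. Thus $F^\sharp$ is admissible of type $(e-m,D)$. Since $H^0(G^*)=0$ and $h^0(F^\sharp|_E)=e$, the map $\CC^e\to H^0(F^\sharp|_E)$ is bijective. By \eqref{eq:vanishing}, we have a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&\mm^{\oplus e}&\to&R^e&\to&\CC^e&\to&0\phantom{.}\\
&&\downarrow&&\downarrow&&\downarrow{\scriptstyle\cong}\\
0&\to&\pi_*\big(F^\sharp(-E)\big)&\to&\pi_*F^\sharp&\to&H^0(F^\sharp|_E)&\to&0.
\end{array}
\]
The first two vertical maps therefore have isomorphic cones. The first cone is $\mathbf R\pi_*(F^*(-E))[1]$, which is $(\pi_*F)^\vee[1]$ by \eqref{eq:duality}. The second is isomorphic to $\pi_*F^\sharp$ in $\Dsg$. Hence $\pi_*F^\sharp\sim\pi_*F$.

\smallskip
(f) Consider the example
\[
G_0=\OO_E(p_1)\oplus\dots\oplus\OO_E(p_e)\oplus\lambda_1\oplus\dots\oplus\lambda_{m-e}.
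\]
Here the $p_j$ are distinct smooth points of $E$, of which $d_i$ lie on $C_i$, and the $\lambda_k\in\Pic^0$ are nontrivial. Since $m\geq2$, these can be chosen so that $\det G_0=\OO_E(D)$. The line bundle $\OO_E(p_1)$ has no nonzero map to any other summand. By Serre duality and openness, we may therefore assume that there is an exact sequence
\[
0\longrightarrow G_2\longrightarrow G\longrightarrow\OO_E(p)\longrightarrow0,\qquad H^1(G_2)=0,\qquad\Ext^1(G_2,\OO_E(p))=0,
\]
for some smooth point $p$ of $E$.

As $R$ is henselian, $\OO_E(p)$ extends to a line bundle $A$ on $Y$. Applying \eqref{eq:vanishing} to $F^*\otimes A$, we lift the surjection to $F\to A$. Its kernel $F_2$ is locally free and restricts to $G_2$, so $H^1(F_2)=0$. Every section of $\OO_E(p)$ vanishes at $p$, so every section of $A$ does too. Thus $\pi_*(I_pA)=\pi_*A$ and $h^1(I_pA)=1$, where $I_p\subset\OO_Y$ is the ideal of $p$. The preimage $F'\subset F$ of $I_pA$ is an extension of $I_pA$ by $F_2$, and $\pi_*F'=\pi_*F$.

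We now vary this extension. The map
\[
\Ext^1(I_pA,F_2)\longrightarrow H^0\big(\mathcal{E}xt^1(I_pA,F_2)\big)\cong F_2|_p
\]
is surjective, since $H^2$ vanishes. An extension is locally free exactly when its image under this map is nonzero. As $F_2\neq0$, there is a line of extensions $F_t$ such that $F_0=F'$ and $F_t$ is locally free for $t\neq0$. All of them have $h^1(F_t)=1$ and determinant $\OO_Y(D)$. By \eqref{eq:specialise}, some $\pi_*F_t$ with $t\neq0$ is not good.

For this $t$, the composite $F_t|_E\to(I_pA)|_E\to\OO_E(p)$ has image $\OO_E$. Its kernel $G_1$ contains $G_2$ with colength one, so $H^1(G_1)=0$. Therefore $F_t|_E\cong\OO_E\oplus G_1$. By Lemma~\ref{lem:represent}(i), the type $(m-1,D)$ is bad.
\end{proof}

\begin{proposition}\label{prop:nobad}
There are no bad types. Consequently, $N$ is the closure of $\Sigma$.
\end{proposition}

\begin{proof}
Suppose that bad types exist. Call a bad type \emph{minimal} if its value of $q$ is least among all bad types. By \eqref{eq:positive}, minimal types exist and are finite in number. Modifications (a) and (b) take minimal types to minimal types. Repeating (a) strictly decreases $D$, and repeating (b) strictly increases $D$, so each process stops.

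Suppose that a minimal type has $m=1$. After repeating (b), we have $(D+E)\cdot C_i\leq0$ for all $i$. Negative definiteness gives $D+E\geq0$. If $D+E\neq0$, then $\OO_Y(D)/\OO_Y(-E)$ is the dualising sheaf of the curve $D+E$. This sheaf has nonzero $H^1$, which contradicts $H^1(\OO_Y(D))=0$. So $D=-E$. But $\pi_*\OO_Y(-E)=\mm$ is good. Hence every minimal type has $m\geq2$.

It follows that (a) and (b) can be applied to a minimal type only along curves with $l_i=0$, and then they preserve $m$ and $e$. So, keeping $m$ and $e$ fixed, we can arrange that all $d_i\geq0$. (For irreducible $E$ this is automatic, as $e=h^0(F|_E)$.) Alternatively, we can arrange that all $d_i\leq ml_i$.

Take the first arrangement. If $e=0$, then $D=0$ and (c) contradicts minimality. If $0<e\leq m$, then (f) contradicts minimality. So every minimal type has $e>m$. Now take the second arrangement and apply (d). It gives a minimal type with the same $m$ and with $dm-e$ in place of $e$, so $dm-e>m$. Since $d\leq3$, every minimal type satisfies
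\begin{equation}\label{eq:slope}
m<e<2m .
\end{equation}
Finally, (e) gives a minimal type with the same $e$ and with rank $m'=e-m$. Then $e>2m'$, which contradicts \eqref{eq:slope}.

The last assertion follows from Lemma~\ref{lem:represent}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:elliptic}}
If $Z\notin N$, then $I_ZR$ is either $R$ or a perfect ideal of height two. In the second case, the Hilbert--Burch theorem shows that it is generated by the maximal minors of an $(a+1)\times a$ matrix, and that its flat deformations are obtained by deforming the matrix \cite{Sch}. Thus $\Hilb^n(S)$ is smooth at $[Z]$. Adding a general constant matrix moves $Z$ off $o$. So $[Z]$ lies in the closure of $\Hilb^n(S\smallsetminus o)$, which is irreducible of dimension $2n$ by \cite{Fog}.

The ideal of the diagonal in $S\times S$ defines a family over $T=S$. Its fibre is $\mm$ at $o$ and $R$ at every other closed point. By Lemma~\ref{lem:transfer}, for each $Z\in\Sigma$ there are a normal surface $T$, a point $t_0\in T$ and a morphism
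\begin{equation}\label{eq:slice}
\gamma\colon T\longrightarrow\Hilb^n(S)\qquad\text{with}\qquad\gamma(t_0)=[Z],\quad\gamma^{-1}(N)=\{t_0\}.
\end{equation}
Thus $\Sigma$ lies in the closure of the complement of $N$. By Proposition~\ref{prop:nobad}, so does $N$. This proves that $\Hilb^n(S)$ is irreducible of dimension $2n$.

It remains to show that $N$ has no component $B$ of codimension one. Suppose that it does, and let $\nu$ be the normalisation map of $\Hilb^n(S)_\red$. Since $\Sigma\cap B$ is dense in $B$, we can choose $Z\in\Sigma\cap B$ such that, at every point of $\nu^{-1}([Z])$, the normalisation is smooth and $\nu^{-1}(B)$ is a divisor. The morphism $\gamma$ in \eqref{eq:slice} lifts to the normalisation, because $T$ is normal and its generic point maps to the smooth locus. The Cartier divisor $\nu^{-1}(B)$ then pulls back to a curve in $T$ through $t_0$. This curve maps into $N$, contradicting \eqref{eq:slice}.\qed

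\section{Proofs of the main results}

We now combine Theorems~\ref{thm:good} and \ref{thm:elliptic}, and then prove the converse statement in Theorem~\ref{thm:main}. Recall that a normal lc surface singularity is rational, simple elliptic or a cusp. The last two kinds are Gorenstein, and the rational Gorenstein singularities are the Du Val ones \cite{Ish,KM}.

\subsection{Threefolds and semi-log canonical surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:threefold}]
The statement is \'etale local, so we may assume that $V=\AAA^3$. Let $f$ be a general linear combination of generators of $I_Z$. Since $\lct(I_Z)\geq1$, the pair $(\AAA^3,\dv(f))$ is lc \cite[Section~9.2]{Laz}. By Bertini's theorem, $S=\dv(f)$ is smooth away from $Z$. So $S$ is a normal surface with lc hypersurface singularities. Each connected component of $Z$ is smoothable in $S$: use \cite{Fog} at a smooth point, \cite{Zheng} at a Du Val point, and Theorem~\ref{thm:elliptic} otherwise. Hence $[Z]\in H$.

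The condition $\lct(I_Z)\geq1$ is open on the Hilbert scheme, by semicontinuity of the threshold \cite[Section~9.5]{Laz}. Therefore $\Hilb^n(\AAA^3)_\red$ coincides with $H$ near $[Z]$, and Theorem~\ref{thm:good}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slc}]
Let $Z\subset S$, and replace $S$ by an affine neighbourhood of $Z$. A general linear projection $S\to\AAA^3$ is finite. It is unramified at each point of $Z$, and no other point of $S$ has the same image as a point of $Z$. So it is a closed immersion over a neighbourhood of the image of $Z$, and we may assume that $S=\dv(f)$ in an affine open set $V\subseteq\AAA^3$.

The pair $(V,S)$ is lc, so every finite subscheme of $S$ has threshold at least one. By Theorem~\ref{thm:threefold}, the scheme $H\cap\Hilb^n(S)$ has the same support as $\Hilb^n(S)$. By Theorem~\ref{thm:good}(ii), it is reduced, Gorenstein and slc of pure dimension $2n$.
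\end{proof}

If $S$ is a divisor in an arbitrary smooth threefold $V$, then the projection above can be chosen to extend to a map from $V$ that is \'etale along $Z$. The same proof then shows that
\begin{equation}\label{eq:ci}
\Hilb^n(S)_\red=\Hilb^n(S)\cap\Hilb^n(V)_\red
\end{equation}
as schemes, and that the $n$ local equations of $\Hilb^n(S)$ form a regular sequence on $\Hilb^n(V)_\red$.

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
The scheme $\Hilb^n(\mathcal S/B)$ is cut out locally by $n$ equations in $\Hilb^n(V)\times B$. Let $\mathcal T$ be its intersection with $\Hilb^n(V)_\red\times B$. The equations form a regular sequence on each fibre over $B$, so $\mathcal T\to B$ is flat. Its fibres are the schemes $\Hilb^n(S_b)_\red$, by \eqref{eq:ci}. As the base and the fibres are reduced, so is $\mathcal T$. Hence $\mathcal T=\Hilb^n(\mathcal S/B)_\red$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reduced}]
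Let $\mathcal N$ be the nilradical of the local ring of $\Hilb^n(V)$ at $[Z]$, and let $c=(c_1,\dots,c_n)$ be the local equations of $\Hilb^n(S)$. They form a regular sequence modulo $\mathcal N$. By \eqref{eq:ci}, the nilradical of the local ring of $\Hilb^n(S)$ is therefore $\mathcal N/(c)\mathcal N$. The first statement follows from Nakayama's lemma.

For $n\leq7$, the scheme $\Hilb^n(\AAA^3)$ is Gorenstein by Hu~\cite[Theorem~1.6]{Hu} and irreducible by \cite[Theorem~1.1]{CEVV}. It is generically smooth, so it is reduced. This gives the second statement.
\end{proof}

\subsection{Normal surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii). By Theorem~\ref{thm:slc}, the scheme $\Hilb^n(S)_\red$ is Gorenstein and slc of pure dimension $2n$. \'Etale locally, it is a product of reduced Hilbert schemes of affine open subsets of $S$, each with at most one singular point. A factor with no singular point is smooth by \cite{Fog}, and a factor with a Du Val point is normal by \cite[Theorem~1.1]{CY}. Every other factor is Cohen--Macaulay by Theorem~\ref{thm:slc} and smooth in codimension one by Theorem~\ref{thm:elliptic}, so it is normal too. Thus $\Hilb^n(S)_\red$ is normal, and hence lc. Each factor is irreducible, so the Hilbert scheme of the smooth locus of $S$ is dense in $\Hilb^n(S)$. Therefore $\Hilb^n(S)$ is irreducible.

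\smallskip
(ii)$\Rightarrow$(iii). Take $n=1$ and $n=8$.

\smallskip
(iii)$\Rightarrow$(i). Under (iii), the scheme $\Hilb^8(S)$ has dimension $16$, and the reduced subschemes of the smooth locus of $S$ are dense in it. Suppose that $o\in S$ has embedding dimension $\varepsilon\geq4$.

If $\varepsilon\geq5$, consider the unions of a subscheme of length two at $o$ with six other points. They form a locus of dimension $\varepsilon-1+12\geq16$ that misses the dense open set just described. This is impossible.

So $\varepsilon=4$. Write $\widehat\OO_{S,o}=\CC[[x,y,z,w]]/J$, and let $J_2$ be the space of quadratic terms of elements of $J$. We claim that the closure of the $\GL_4$-orbit of $J_2$ contains a subspace of $\langle x^2,xy,y^2\rangle$.

If $o$ is rational, then it has multiplicity three \cite{Art}. In general coordinates, $z,w$ is a regular sequence on $\widehat\OO_{S,o}$ with quotient $\CC[x,y]/(x,y)^2$. Hence $J$ has three generators, and their quadratic terms reduce to $x^2,xy,y^2$ modulo $(z,w)$. Scaling $z$ and $w$ to zero proves the claim. If $o$ is not rational, then it is Gorenstein of codimension two, so it is a complete intersection and $\dim J_2\leq2$. The orbit closure contains a Borel-fixed subspace, which lies in $\langle x^2,xy\rangle$. The claim holds in this case too.

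Each seven-dimensional space $Q$ of quadrics defines a subscheme $Z_Q\subset\AAA^4$ of length eight, with ideal $(Q)+(x,y,z,w)^3$. The set of those $Q$ for which $Z_Q$ is not smoothable is open and $\GL_4$-invariant. By Iarrobino--Emsalem~\cite{IE} (see also \cite{CEVV}), it contains
\[
\langle x^2,\ xy,\ y^2,\ z^2,\ zw,\ w^2,\ xw+yz\rangle .
\]
The subspaces of dimension $\dim J_2$ that lie in some member of this set also form an open invariant set. By the claim, this second set meets the orbit closure of $J_2$, so it contains $J_2$. We obtain a non-smoothable $Z_Q$ with $J_2\subseteq Q$. Then $Z_Q$ is a subscheme of $S$. Smoothability does not depend on the embedding \cite[Section~4]{CEVV}, so $Z_Q$ is not a limit of reduced subschemes of $S$. This contradicts (iii).
\end{proof}

\end{document}
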